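\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\TRA}{\ensuremath{\mathbb{TRA}}}
\newcommand{\BRA}{\ensuremath{\mathbb{BRA}}}
\newcommand{\Ops}{\mathcal{O}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\para}[1]{\medskip\par\noindent\textbf{#1.}\ }

\begin{document}

\title[The function-preserving fragment of relation algebra]
{A counting proof that the function-preserving fragment of Tarski's
relation algebra is not finitely generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogaerts, ten Cate, McLean and Van den Bussche proved that no finite set of
function-preserving operations definable in guarded second-order logic
generates the function-preserving fragment of Tarski's relation algebra. We
give a short proof that uses no model theory. It rests on the fact that a
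finite signature has only finitely many algebras with at most eight elements.
The proof applies to arbitrary function-preserving operations, so the
definability hypothesis can be dropped. The same goes for the
total-function-preserving fragment. We also answer a question of these
authors by showing that the homomorphism-safe total-function-preserving
fragment is not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Tarski's relation algebra} (\TRA) builds new binary relations from given
ones by means of composition, inverse, the identity relation and the Boolean
operations \cite{Tarski}. Its terms define the same operations as first-order
formulas with three variables \cite{TG}. Some terms return a partial function
whenever all their arguments are partial functions. Composition and
intersection do so, while union and inverse do not. These
\emph{function-preserving} terms form a semantically defined fragment of \TRA,
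and one would like to have a finite basis of operations for it.

Bogaerts, ten Cate, McLean and Van den Bussche showed that no such basis
exists, not even among the operations definable in guarded second-order logic
(GSO). Below, $\BRA(\Ops)$ is the binary relation algebra generated by a set
$\Ops$ of operations.

\begin{thm}[{\cite[Theorem 4.1]{BCMV}}]\label{thm:old}
For every finite set $\Ops$ of function-preserving GSO-definable operations,
some function-preserving \TRA-term is equivalent to no $\BRA(\Ops)$-term. This
remains true if equivalence is required only on finite structures whose
relations are partial functions.
\end{thm}

Their proof finds two cycle-like structures that agree on GSO-sentences up to
a given quantifier rank. A Feferman--Vaught lemma for GSO, proved with an
Ehrenfeucht--Fra\"{\i}ss\'e game, shows that formulas of smaller rank cannot
tell the two components of their disjoint union apart. This is combined with an
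automorphism argument to confine all $\BRA(\Ops)$-terms to eight possible values.

We observe that the automorphism argument is enough. On a \emph{single}
cycle-like structure it already leaves at most eight values, whatever the
length of the cycle. The operations in $\Ops$ act on these values by finite
tables, and two different lengths must give the same tables. Terms of
$\BRA(\Ops)$ cannot distinguish those two lengths, but a function-preserving
\TRA-term can. There is no need for formulas, quantifier ranks, games or
disjoint unions.

\para{Contributions}
The following results hold both in general and in the finite, and their proofs
rely on no earlier result.
\begin{itemize}
\item Theorem~\ref{thm:old} holds for \emph{every} finite set of
function-preserving operations, definable or not. So does its analogue for
total functions (Section~\ref{sec:main}).
\item The \emph{homomorphism-safe total-function-preserving} fragment of \TRA\
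is not finitely generated (Section~\ref{sec:hom}). This answers
\cite[Question 4.5]{BCMV}.
\end{itemize}

\para{Related Work}
The closest work is \cite{BCMV}, which contains the only earlier proof of
Theorem~\ref{thm:old} that we know of. We take three things from it: the
structures (called $C_m^\vee$ there), the use of automorphisms to cut the
possible values down to eight (Claims 2 and 4 there), and the idea of
separating by a term that tests the length of a cycle. That proof also uses the
pigeonhole principle, applied to GSO-theories. The new step is to apply it to
the finite algebras induced by $\Ops$. A small difference in outcome is that
\cite{BCMV} refutes all candidate terms on one structure, whereas we use a pair
of structures.

Playing finitely many arbitrary isomorphism-invariant operators against
structures with few types of elements is a known theme in finite model theory.
Dawar and Hella \cite{DH} used an analysis of types to show that fixed-point
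logic with finitely many generalised quantifiers does not capture polynomial
time. Our argument is an elementary one in a similar spirit. For semantic
fragments of \TRA\ that do have finite bases, see \cite{BCMV} and, for
bisimulation safety in the finite, \cite{BCY}.

\section{Preliminaries}

\noindent\textbf{Operations and terms.}
We use the definitions of \cite{BCMV}. A \emph{$k$-ary operation} $O$ assigns a
relation $O(A)\subseteq\dom(A)^2$ to each structure
$A=(\dom(A),R_1^A,\ldots,R_k^A)$ with $k$ binary relations, in such a way that
every isomorphism $A\to B$ maps $O(A)$ onto $O(B)$. Operations definable in GSO
are a special case. The \emph{terms} of $\BRA(\Ops)$ are built from relation
symbols by applying operations in $\Ops$. Two terms are \emph{equivalent} over a
class of structures if they denote the same relation in each member of the
class. A set of operations is \emph{finitely generated} if it has a finite
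subset $\Ops$ such that each of its members is defined by a $\BRA(\Ops)$-term.

\para{Tarski's relation algebra}
The basic operations of \TRA\ are the identity $\id$, the empty relation
$\emptyset$, complement $-$, intersection $\cap$, inverse ${}^\smile$ and
composition $\circ$. Composition is read from left to right, and $R^j$ is the
$j$-fold composition of $R$. Union and the universal relation $\top$ are term
definable, as are \emph{preferential union} and \emph{left semi-join}:
\[
R\sqcup S = R\cup\bigl(S\cap -(R\circ\top)\bigr),
\qquad
R\ltimes S = R\cap(\top\circ S^\smile).
\]
Thus $R\sqcup S$ follows $R$ on the domain of $R$ and follows $S$ elsewhere,
and $R\ltimes S$ keeps the pairs $(x,y)\in R$ with $y$ in the domain of $S$.

\para{Semantic fragments}
An operation $O$ is
\begin{itemize}
\item \emph{function preserving} if $O(A)$ is a partial function whenever all
relations of $A$ are;
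\item \emph{total-function preserving} if $O(A)$ is a total function on
$\dom(A)$ whenever all relations of $A$ are;
\item \emph{homomorphism safe} if every homomorphism $A\to B$ maps $O(A)$ into
$O(B)$;
\item \emph{$\subseteq$-safe} if $O(A)\subseteq O(B)$ whenever $A$ is an
induced substructure of $B$.
\end{itemize}
Homomorphism safety implies $\subseteq$-safety. By induction, all terms built
with $\top,\cap,\cup,\circ,{}^\smile$ are homomorphism safe. The phrase
\emph{in the finite} means that only finite structures are considered. We will
use the hypotheses on $\Ops$ only on finite structures, while our separating
terms have the stated preservation properties on all structures. Hence each
proof covers both settings.

\section{The function-preserving fragment is not finitely generated}
\label{sec:main}

Let $f$ and $g$ be relation symbols. For $m\geq 3$, consider the \TRA-term
\[
t_m \;=\; f\cap\bigl(g\circ(f^\smile\circ g)^{m-1}\bigr).
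\]
It is function preserving, since it always denotes a subset of $f$. The next
theorem therefore implies Theorem~\ref{thm:old}.

\begin{thm}\label{thm:main}
Let $\Ops$ be a finite set of function-preserving operations. For all but
finitely many $m$, no $\BRA(\Ops)$-term is equivalent to $t_m$, even over finite
structures in which $f$ and $g$ are partial functions.
\end{thm}

For $n\geq3$, take $3n$ \emph{points}, divided into $n$ \emph{layers} of three
points each and indexed by the integers modulo $n$. The structure $C_n$ has two
kinds of elements:
\begin{itemize}
\item a \emph{vertex} $\{p\}$ for each point $p$;
\item an \emph{edge} $\{p,q\}$ for each $i$, each $p$ in layer $i$ and each $q$
in layer $i+1$.
\end{itemize}
On such an edge put $f(\{p,q\})=\{p\}$ and $g(\{p,q\})=\{q\}$. This is
unambiguous because $n\geq3$. On vertices, $f$ and $g$ are undefined.

Let $X_n$ be the set of partial functions $h$ on $\dom(C_n)$ that are
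\emph{invariant}: if $h(x)=y$ and $\alpha$ is an automorphism of $C_n$, then
$h(\alpha x)=\alpha y$.

\begin{lem}\label{lem:eight}
$X_n$ has at most eight elements.
\end{lem}

\begin{proof}
Rotating the layers and permuting the points within a layer induce
automorphisms of $C_n$. Together they take any vertex to any vertex and any
edge to any edge. So a function $h\in X_n$ is determined by what it does at one
vertex and at one edge.

We claim that $h(x)=y$ implies $y\subseteq x$. Suppose that $p\in y\setminus x$.
Each of $x$ and $y$ has at most one point in the layer of $p$, so that layer
contains a point $p'$ outside $x\cup y$. The automorphism that swaps $p$ and
$p'$ fixes $x$ and moves $y$. Then $h$ has two values at $x$, which is absurd.

Hence $h(x)$ is either undefined or a nonempty subset of $x$. This leaves two
possibilities at a vertex and four at an edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
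The set $X_n$ contains $f$ and $g$, and it is closed under every $O\in\Ops$.
Indeed, let $h_1,\ldots,h_k\in X_n$ and $A=(\dom(C_n),h_1,\ldots,h_k)$. Then
$O(A)$ is a partial function. It is invariant because every automorphism of
$C_n$ is an automorphism of $A$.

So $X_n$ is an algebra with the operations of $\Ops$ and two constants $f,g$,
and a $\BRA(\Ops)$-term in $f,g$ has the same value in this algebra as in the
structure $C_n$. These algebras share one finite signature and have at most
eight elements each. Therefore \emph{they fall into finitely many isomorphism
classes}.

Next we evaluate $t_m$ in $C_n$. The relation $f^\smile\circ g$ links each
vertex to all vertices of the next layer. If $e$ is an edge with $f(e)$ in
layer $i$, then $g\circ(f^\smile\circ g)^{m-1}$ links $e$ to exactly the
vertices of layer $i+m$. Thus
\begin{equation}\label{eq:value}
\text{in $C_n$, the term $t_m$ denotes $f$ if $n$ divides $m$, and $\emptyset$
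otherwise.}
\end{equation}

Suppose that, for infinitely many $m$, some $\BRA(\Ops)$-term $s_m$ agrees with
$t_m$ on all the structures $C_n$. Among these indices, choose $m<n$ with
$X_m\cong X_n$. By~\eqref{eq:value}, the equation $s_m=f$ holds in $X_m$ and
fails in $X_n$. But isomorphic algebras satisfy the same equations, a
contradiction.
\end{proof}

Adding loops at the vertices gives the version for total functions. It removes
the definability hypothesis from \cite[Theorem 4.3]{BCMV}. The term
$t_m\sqcup g$ is total-function preserving, being the preferential union of a
subset of $f$ with $g$.

\begin{thm}\label{thm:total}
Let $\Ops$ be a finite set of total-function-preserving operations. For all but
finitely many $m$, no $\BRA(\Ops)$-term is equivalent to $t_m\sqcup g$, even
over finite structures in which $f$ and $g$ are total functions.
\end{thm}

\begin{proof}
Obtain $D_n$ from $C_n$ by putting $f(v)=g(v)=v$ for every vertex $v$. Let
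$Y_n$ be the set of total functions in $X_n$. Automorphisms of $C_n$ send
vertices to vertices, so $Y_n$ contains the new $f$ and $g$. As before, $Y_n$ is
closed under $\Ops$, and the resulting algebras with constants $f,g$ fall into
finitely many isomorphism classes.

In $D_n$, the relation $f^\smile\circ g$ links each vertex to itself and to all
vertices of the next layer. If $e$ is an edge with $f(e)$ in layer $i$, then
$g\circ(f^\smile\circ g)^{m-1}$ links $e$ to $g(e)$ and to the vertices of
layers $i+2,\ldots,i+m$, and to nothing else. These include $f(e)$ exactly when
$n\leq m$. Since $f$ and $g$ agree on vertices, $t_m\sqcup g$ denotes $f$ if
$n\leq m$ and denotes $g\neq f$ otherwise.

Suppose that infinitely many of the terms $t_m\sqcup g$ have equivalent
$\BRA(\Ops)$-terms $s_m$. Among these indices, choose $m<n$ with
$Y_m\cong Y_n$. Then $s_m=f$ holds in $Y_m$ and fails in $Y_n$, a
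contradiction.
\end{proof}

Since the terms $t_m$ are homomorphism safe, we also recover
\cite[Corollary 4.4]{BCMV}.

\begin{cor}
None of the following fragments of \TRA\ is finitely generated, either in
general or in the finite:
\begin{enumerate}
\item the function-preserving fragment;
\item the homomorphism-safe function-preserving fragment;
\item the $\subseteq$-safe function-preserving fragment.
\end{enumerate}
\end{cor}

\begin{proof}
Each fragment consists of function-preserving operations and contains every
$t_m$. Apply Theorem~\ref{thm:main} to any finite subset of it.
\end{proof}

\section{The homomorphism-safe total-function-preserving fragment is not
finitely generated}\label{sec:hom}

Preferential union is not homomorphism safe, so Theorem~\ref{thm:total} does
not settle the case of this fragment. We reduce it to the proof of
Theorem~\ref{thm:main} instead.

\begin{thm}\label{thm:hom}
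The homomorphism-safe total-function-preserving fragment of \TRA\ is not
finitely generated, either in general or in the finite. Neither is the
$\subseteq$-safe total-function-preserving fragment.
\end{thm}

The reduction is based on the following observation.

\begin{lem}\label{lem:sink}
Every $\subseteq$-safe total-function-preserving operation $O$ is function
preserving.
\end{lem}

\begin{proof}
Let the relations of $A$ be partial functions. Add a new element $\ast$, and let
each function take the value $\ast$ wherever it was undefined, including at
$\ast$. The resulting structure $B$ consists of total functions, has $A$ as an
induced substructure, and is finite if $A$ is. So $O(A)$ is a subset of the
function $O(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Put $u_m=t_m\cup(f\ltimes f)$. This term is homomorphism safe. If $f$ is total,
then $f\ltimes f=f$, and so $u_m$ denotes $f$. Hence $u_m$ is total-function
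preserving and lies in both fragments. In $C_n$, on the other hand,
$f\ltimes f$ is empty, so $u_m$ agrees with $t_m$ there.

Let $\Ops$ be a finite subset of either fragment. Its members are function
preserving by Lemma~\ref{lem:sink}. The proof of Theorem~\ref{thm:main} shows
that, for all but finitely many $m$, no $\BRA(\Ops)$-term agrees with $t_m$ on
all the structures $C_n$. For those $m$, no $\BRA(\Ops)$-term defines $u_m$.
\end{proof}

Unlike Theorem~\ref{thm:total}, this argument has to evaluate terms on
functions that are not total. To see why, let $O$ be $k$-ary, and homomorphism
safe and total-function preserving on all structures. Let $W$ be the structure
of words over $\{1,\ldots,k\}$ in which $R_i$ appends the letter $i$. The
function $O(W)$ sends the empty word to some word $i_1\cdots i_\ell$. If $A$
consists of total functions and $a\in\dom(A)$, there is a homomorphism $W\to A$
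that sends the empty word to $a$. It follows that
$O(A)=R^A_{i_1}\circ\cdots\circ R^A_{i_\ell}$. So $\id$ and $\circ$ would
suffice if equivalence were required only on total functions.

\section{Conclusion}

The absence of a finite basis for the function-preserving fragment of \TRA\
has nothing to do with how the basic operations are defined. It comes from two
facts about the structures $C_n$: they carry boundedly many invariant partial
functions, and function-preserving \TRA-terms tell them apart. In particular, by
Theorem~\ref{thm:main}, no set of function-preserving operations that contains
all the $t_m$ is finitely generated. This covers the function-preserving
fragment of every extension of \TRA, such as \TRA\ with transitive closure, or
full first-order or second-order logic.

Our argument uses two input functions, and it uses their non-injectivity in an
essential way. It would be interesting to know whether a similar count can be
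made for unary operations, or for operations that preserve injective partial
functions.

\end{document}
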